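\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\LangFO}{\mathcal{FO}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Alph}{\mathsf{alph}}
\newcommand{\uR}{\underline{R}}
\newcommand{\RIGHT}{\mathrel{\triangleright}}
\newcommand{\LEFT}{\mathrel{\triangleleft}}
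\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\let\phi\varphi

\begin{document}

\title[Two hierarchies within $\mathrm{FO}^2$]{On the interleaving of two hierarchies within $\mathrm{FO}^2$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kufleitner and Weil proved that the quantifier alternation hierarchy of two-variable first-order logic on words is interleaved with the hierarchy defined by condensed rankers. We give a short proof of this theorem from the definitions. It uses no games, no algebra and no comparison of ranker positions, and it does not rely on the structure theorem of Weis and Immerman. The main observation is that a block of quantifiers can be evaluated by one sweep of the word in each direction, in either order, so that consecutive blocks can share a sweep. We also derive the consequence that the alternation level of a language is computable up to an error of one.
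\end{abstract}

\maketitle

The two-variable fragment $\FO^2$ of the first-order logic of the linear order defines a robust class of languages of finite words. These are the languages of unary temporal logic \cite{EVW}, and also the languages recognized by the monoids of the pseudovariety $\DA$ \cite{TW}; see \cite{DGK} for a survey. Allowing at most $m$ alternating blocks of quantifiers yields a subclass $\LangFO^2_m$. Weis and Immerman \cite{WI} described these subclasses by means of \emph{rankers}, the turtle programs of \cite{STV}, and showed that they form an infinite hierarchy.

Kufleitner and Weil \cite{KW} used \emph{condensed} rankers to define classes of languages $\calR_m$ and $\calL_m$, now known as the corners of the Trotter--Weil hierarchy. Their main theorem \cite[Theorem~5.1]{KW} states that
$$\calR_m\cup\calL_m\ \subseteq\ \LangFO^2_m\ \subseteq\ \calR_{m+1}\cap\calL_{m+1}\qquad(m\ge1).$$
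The difficulty lies in the second inclusion. Its proof in \cite{KW} starts from the structure theorem of Weis and Immerman and transfers that theorem to condensed rankers. It then determines the relative order of two ranker positions, in four propositions proved by nested inductions and case analysis.

The same authors later showed that the second inclusion is an equality \cite{KW2}; their proof quotes the inclusion itself from \cite{KW}. Other approaches are now available. Place \cite{Place} proved, in a much more general setting, that both the alternation hierarchy and the hierarchies of deterministic products can be climbed with his mixed polynomial closure. Identities are also known for the levels of both hierarchies \cite{Str,KS,KL1}. These approaches concern classes defined by products or by monoids, so a further theorem is needed to return to rankers.

In this paper we prove the two inclusions directly. We work with the temporal operators $\PP$ (somewhere to the left) and $\FF$ (somewhere to the right), and the second inclusion comes from two observations.

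The first is that a block of quantifiers asks for a chain of positions to the left of the current one, and for an independent chain to its right. So it can be evaluated by a series of applications of $\PP$ and a series of applications of $\FF$, in whichever order we like. The outermost block has no current position, and one series, in either direction, is enough. We reverse the order from each block to the next. For four blocks, listed from the innermost one outwards, this gives
$$(\PP^*\,\FF^*)\ (\FF^*\,\PP^*)\ (\PP^*\,\FF^*)\ (\FF^*)\ =\ \PP^*\,\FF^*\,\PP^*\,\FF^*.$$
Thus $m$ blocks require only $m$ one-directional phases (Proposition~\ref{prop: blocks}).

The second is that $\PP p$ is known as soon as the word has been cut at the first position where $p$ holds. If two words cannot be told apart by condensed rankers, this cut can be made in both at once. Any number of cuts in the same direction can be made at a given level of the ranker hierarchy, and a change of direction costs one level. So $m$ phases fit within $\calR_{m+1}$ (Proposition~\ref{prop: phases}).

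Several ingredients come from earlier work. Lemma~\ref{lem: cut} is essentially contained in \cite[Proposition~3.6 and Lemma~3.7]{KW}. The translation of $\FO^2$ into temporal logic is due to Etessami, Vardi and Wilke \cite{EVW}, and reading a quantifier block as subword information on both sides of a position is the idea behind Straubing's block product characterization \cite{Str}. Simultaneous factorizations of two words appear in \cite{KW2,KL1}, and one-directional temporal logics are related to one-sided deterministic products in \cite{PZ}. Our proof of the first inclusion is a standard relativization, as in \cite{KL2}; a footnote in \cite{KW} already notes that a direct construction is possible. What is new, as far as we know, is the alternating order of evaluation and its combination with one cut per operator. Together they replace both the structure theorem and the comparison of rankers.

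Sections~\ref{sec: logic} to~\ref{sec: main} contain the complete proof and use no outside result. Three classical facts on finite monoids are quoted in Section~\ref{sec: consequences}, for the application to decidability only.

\section{Two logical hierarchies}\label{sec: logic}

We fix a finite alphabet $A$. The positions of a word $u\in A^*$ are $1,\dots,|u|$, and $\Alph(u)$ is the set of letters occurring in $u$. Subwords are scattered subwords. The \emph{dual} of a statement is obtained by exchanging left and right.

\subsection{Quantifier blocks in $\FO^2$}

Formulas of $\FO^2$ are built from the order $<$ and the letter predicates $\mathbf a$ ($a\in A$), using only the variables $x$ and $y$. Negations are always pushed down to the atoms. On the empty word, existential sentences are false and universal sentences are true.

A formula has \emph{at most $m$ blocks} if, along each branch of its parse tree, the quantifiers form at most $m$ maximal runs of equal symbols $\exists$ or $\forall$. Negating a formula does not change its number of blocks. The class $\LangFO^2_m$ consists of the languages defined by $\FO^2$-sentences with at most $m$ blocks. It is a Boolean algebra.

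\subsection{Alternation of past and future}

A \emph{property} is a set $p$ of pairs $(u,i)$, where $i$ is a position of the word $u$; we say that $p$ \emph{holds} at these positions. A formula with at most one free variable defines a property. In the case of a sentence, this property holds at all the positions of its models.

The property $\PP p$ (resp.\ $\FF p$) holds at $i$ if $p$ holds at some position $j<i$ (resp.\ $j>i$) of the same word. We write $E(p)$ for the language of the words in which $p$ holds somewhere.

Let $\calT_0$ be the set of properties that depend only on the letter at the current position. For $k\ge1$, let $\calT_k$ be the closure of $\calT_{k-1}$ under
\begin{itemize}
\item the Boolean operations and $\PP$, if $k$ is odd;
\item the Boolean operations and $\FF$, if $k$ is even.
\end{itemize}

\section{On condensed rankers}\label{sec: rankers}

\subsection{The classes $\calR_m$ and $\calL_m$}

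Let $\XX=\{\XX_a\mid a\in A\}$ and $\YY=\{\YY_a\mid a\in A\}$. A \emph{ranker} is a non-empty word over $\XX\cup\YY$. Its letters are called \emph{instructions}, and its \emph{blocks} are its maximal factors in $\XX^+$ or $\YY^+$.

A ranker is run on a word $u$ within a \emph{window}, which is initially the whole of $u$. The instruction $\XX_a$ selects the first $a$ of the window, and $\YY_a$ selects the last one; they fail if there is none. If the next instruction is in $\XX$ (resp.\ $\YY$), the window then shrinks to its part strictly to the right (resp.\ left) of the selected position. A ranker $r$ is \emph{condensed} on $u$ if no instruction fails, and $L_c(r)$ denotes the set of such words $u$. This is the definition of \cite[Section~3]{KW}, whose nested open intervals are our windows.

\begin{exa}
The ranker $\YY_a\XX_b\YY_c$ is condensed on $acb$ and not on $cab$. Each of $\XX_{b_1}\cdots\XX_{b_k}$ and $\YY_{b_k}\cdots\YY_{b_1}$ is condensed on $u$ exactly when $b_1\cdots b_k$ is a subword of $u$.
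\end{exa}

If $u=u_-au_+$ with $a\notin\Alph(u_-)$ and if $s$ is a ranker, then by definition
\begin{equation}\label{eq: rec}
u\in L_c(\XX_as)\iff
\begin{cases}
u_+\in L_c(s)&\text{if $s$ starts in $\XX$,}\\
u_-\in L_c(s)&\text{if $s$ starts in $\YY$.}
\end{cases}
\end{equation}

For $m\ge1$, let $\uR^\XX_m$ be the set of rankers in the product $\XX^*\YY^*\XX^*\cdots$ with $m$ factors. These are the rankers with fewer than $m$ blocks, and those with $m$ blocks that start in $\XX$. The class $\calR_m$ is the Boolean algebra generated by the $L_c(r)$ with $r\in\uR^\XX_m$.

For $n\ge1$, we write $u\RIGHT_{m,n}v$ if the same rankers of $\uR^\XX_m$ of length at most $n$ are condensed on $u$ and on $v$. (Lengths are bounded slightly differently in \cite{KW}, which has no effect on $\calR_m$.) Since there are finitely many such rankers, a language is in $\calR_m$ if and only if it is a union of $\RIGHT_{m,n}$-classes for some $n$.

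We define $\uR^\YY_m$, $\calL_m$ and $\LEFT_{m,n}$ dually. All these relations imply $\Alph(u)=\Alph(v)$, and they become coarser as $n$ decreases. Moreover $\uR^\YY_m\subseteq\uR^\XX_{m+1}$ and $\uR^\XX_m\subseteq\uR^\YY_{m+1}$, so that
\begin{equation}\label{eq: turn}
u\RIGHT_{m+1,n}v\ \Longrightarrow\ u\LEFT_{m,n}v,
\qquad
u\LEFT_{m+1,n}v\ \Longrightarrow\ u\RIGHT_{m,n}v.
\end{equation}

\subsection{Cutting at a first occurrence}

We need only one lemma on rankers.

\begin{lem}\label{lem: cut}
Let $m,n\ge2$, $B\subseteq A$ and $u\RIGHT_{m,n}v$. Suppose that $u=u_-au_+$, where $a\in B$ and no letter of $B$ occurs in $u_-$. Then $v=v_-av_+$, where no letter of $B$ occurs in $v_-$, $u_-\RIGHT_{m,n-1}v_-$ and $u_+\RIGHT_{m,n-1}v_+$.
\end{lem}

\begin{proof}
The letter $a$ occurs in $v$, so we can write $v=v_-av_+$ with $a\notin\Alph(v_-)$. Let $r\in\uR^\XX_m$ have length at most $n-1$. Let $\tilde r$ be the first block of $r$, read backwards and with $\XX$ and $\YY$ exchanged; it tests for the same subword as that block. We claim that $r$ is condensed on $u_-$, or on $u_+$, if and only if the rankers in the corresponding entry of this table are condensed on $u$.
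$$\begin{array}{l|cc}
& u_- & u_+\\ \hline
r\text{ starts in }\XX & \quad r\text{ and }\XX_a\tilde r\quad & \XX_ar\\
r\text{ starts in }\YY & \XX_ar & \quad r\text{ and }\XX_a\tilde r\quad
\end{array}$$
The two entries $\XX_ar$ are given by \eqref{eq: rec}. In the other two cases, the factor $w\in\{u_-,u_+\}$ under consideration lies at the end of $u$ from which $r$ starts. By \eqref{eq: rec}, $\XX_a\tilde r$ is condensed on $u$ if and only if the first block of $r$ is condensed on $w$. This condition is necessary for $r$ to be condensed on $w$. When it holds, the first block selects the same positions in $w$ as in $u$, and if another block follows, the change of direction leaves the same window in both runs. Then $r$ is condensed on $w$ if and only if it is condensed on $u$. This proves the claim.

The same table applies to $v$. Its entries have length at most $n$, and they belong to $\uR^\XX_m$ because $m\ge2$. Hence $u_-\RIGHT_{m,n-1}v_-$ and $u_+\RIGHT_{m,n-1}v_+$. In particular $\Alph(v_-)=\Alph(u_-)$, which is disjoint from $B$.
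\end{proof}

\section{The $\calR_m$ hierarchy and temporal properties}\label{sec: temporal}

An \emph{alignment} of two words $u$ and $v$ is a pair of factorizations
$$u=u_0a_1u_1\cdots a_hu_h,\qquad v=v_0a_1v_1\cdots a_hv_h\qquad(h\ge0,\ a_j\in A)$$
such that $\Alph(u_j)=\Alph(v_j)$ for all $j$. It divides each word into $2h+1$ \emph{pieces}, numbered from left to right: the \emph{markers} $a_j$ and the possibly empty \emph{gaps} $u_j$ or $v_j$. It has \emph{type} $\RIGHT_{m,n}$ if $u_j\RIGHT_{m,n}v_j$ for all $j$, and similarly for $\LEFT_{m,n}$.

An alignment \emph{settles} a property $p$ if the truth value of $p$ at a position is a function of the letter at that position and of the number of its piece, the function being the same for $u$ and $v$. The settled properties form a Boolean algebra containing $\calT_0$. They remain settled when two corresponding gaps are split by a new marker. Since corresponding pieces contain the same letters, we also have:
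\begin{itemize}
\item[$(*)$] a settled property holds somewhere in a piece of $u$ if and only if it holds somewhere in the corresponding piece of $v$.
\end{itemize}

\begin{lem}\label{lem: step}
Let $m,n\ge2$. If an alignment of type $\RIGHT_{m,n}$ settles $p$, then adding at most one marker yields an alignment of type $\RIGHT_{m,n-1}$ that settles $\PP p$. The dual statement holds for $\LEFT_{m,n}$ and $\FF p$.
\end{lem}

\begin{proof}
If $p$ holds nowhere in $u$ and $v$, then neither does $\PP p$ and there is nothing to do. Otherwise, by $(*)$, the first piece in which $p$ holds somewhere has the same number in both words. If this piece is a gap, $p$ holds in it exactly on the letters of some set $B$, the same for both words. Lemma~\ref{lem: cut} then allows us to turn the first $B$-position of the two gaps into a new marker. So in every case we obtain an alignment of type $\RIGHT_{m,n-1}$ in which the first $p$-positions of $u$ and $v$ are corresponding markers. The property $\PP p$ holds exactly on the pieces to their right.
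\end{proof}

\begin{prop}\label{prop: phases}
If $m\ge1$ and $p\in\calT_m$, then $E(p)\in\calR_{m+1}$.
\end{prop}

\begin{proof}
By definition, $p$ can be built from $\calT_0$ in $m$ phases. Phase $k$ is a finite sequence of steps, each of which applies to properties already built either a Boolean operation or the temporal operator of that phase ($\PP$ for odd $k$, $\FF$ for even $k$). Let $\ell$ be the total number of temporal steps. We show that $E(p)$ is a union of $\RIGHT_{m+1,\ell+1}$-classes.

Let $u\RIGHT_{m+1,\ell+1}v$. We start from the alignment without markers and follow the construction of $p$, keeping all the properties built so far settled. In phase $k$, after $i$ temporal steps in all, the alignment will have type
$$\RIGHT_{m+2-k,\ \ell+1-i}\quad\text{if $k$ is odd,}\qquad\qquad
\LEFT_{m+2-k,\ \ell+1-i}\quad\text{if $k$ is even.}$$
This is true at the start. A Boolean step requires no change of the alignment, and by \eqref{eq: turn}, neither does the passage to the next phase. A temporal step is handled by Lemma~\ref{lem: step}, which applies since $k\le m$ and, before the step, $i<\ell$.

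The final alignment settles $p$. By $(*)$, we have $u\in E(p)$ if and only if $v\in E(p)$.
\end{proof}

\section{The $\calR_m$ hierarchy and quantifier blocks}\label{sec: main}

We now come to the theorem of Kufleitner and Weil. A \emph{pseudovariety} is a class of finite monoids closed under submonoids, quotients and finite products. Let $\RR_m$, $\LL_m$ and $\mathbf{FO}^2_m$ be the pseudovarieties associated with $\calR_m$, $\calL_m$ and $\LangFO^2_m$, that is, generated by the syntactic monoids of their languages over all finite alphabets. The symbol $\vee$ denotes the join of pseudovarieties.

\begin{thm}\label{thm: main}
For every $m\ge1$, we have
$$\calR_m\cup\calL_m\subseteq\LangFO^2_m\subseteq\calR_{m+1}\cap\calL_{m+1}
\quad\text{and}\quad
\RR_m\vee\LL_m\subseteq\mathbf{FO}^2_m\subseteq\RR_{m+1}\cap\LL_{m+1}.$$
\end{thm}

\subsection{From rankers to formulas}

\begin{prop}\label{prop: lower}
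If a ranker $r$ has at most $m$ blocks, then $L_c(r)\in\LangFO^2_m$.
\end{prop}

\begin{proof}
We use induction on the length of $r$. The sentence $\exists x\,\mathbf a(x)$ defines $L_c(\XX_a)$ and $L_c(\YY_a)$. For a longer ranker we may assume, by duality, that $r=\XX_as$. Let $\phi$ define $L_c(s)$, with at most as many blocks as $s$, and let
$$g(x)=\begin{cases}
\exists y\,(y<x\wedge\mathbf a(y))&\text{if $s$ starts in $\XX$,}\\
\forall y\,(x<y\vee\neg\mathbf a(y))&\text{if $s$ starts in $\YY$.}
\end{cases}$$
In a word containing $a$, this formula says that $x$ lies after, respectively before, the first $a$. Relativize $\phi$ to $g$: replace each $\exists x\,\psi$ by $\exists x\,(g(x)\wedge\psi)$ and each $\forall x\,\psi$ by $\forall x\,(\neg g(x)\vee\psi)$, and likewise for the quantifiers of $\phi$ on $y$, with the two variables exchanged in $g$. By \eqref{eq: rec}, the conjunction of the result with $\exists x\,\mathbf a(x)$ defines $L_c(r)$.

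Each quantifier added by the relativization is the last one on its branch. If $s$ starts in $\XX$, it is of the same kind as the quantifier just above it, and no block is created. If $s$ starts in $\YY$, each branch gains at most one block, and $r$ has one more block than $s$.
\end{proof}

\subsection{From formulas to temporal properties}

\begin{prop}\label{prop: blocks}
Let $\phi$ be an $\FO^2$-formula with at most $k$ blocks, $k\ge0$.
\begin{enumerate}
\item If $\phi$ has at most one free variable, then it defines a property in $\calT_{k+1}$.
\item If $\phi$ is a sentence, then it defines a Boolean combination of languages $E(p)$ with $p\in\calT_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$. Quantifier-free formulas are clear, so let $k\ge1$. Both conclusions are preserved by Boolean operations, so we may assume that $\phi$ starts with $\exists$.

Consider the maximal subformulas of $\phi$ that start with $\forall$. Each has at most $k-1$ blocks and, as there are only two variables, at most one free variable. By induction we may replace each of them by a unary predicate from $\calT_k$. (If the subformula is a sentence, the predicate is applied to the variable quantified at the root of $\phi$.) The letter predicates are in $\calT_k$ as well.

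Only existential quantifiers remain. Using fresh variables, move them to the front, and put the rest of the formula in disjunctive normal form. Then distinguish cases according to the relative order of all the variables, and merge the variables that are equal. Since $\calT_k$ is a Boolean algebra, $\phi$ becomes a finite disjunction of conditions
\begin{equation}\label{eq: chain}
z_1<\dots<z_t\ \wedge\ p_1(z_1)\wedge\dots\wedge p_t(z_t)\qquad(t\ge1,\ p_j\in\calT_k).
\end{equation}
In case (2), all the $z_j$ are existentially quantified. In case (1), where we add a dummy free variable to $\phi$ if it has none, one variable $z_c$ is free and the others are existentially quantified. Let
$$\lambda_1=p_1,\quad\lambda_{j+1}=p_{j+1}\wedge\PP\lambda_j,\qquad\qquad
\rho_t=p_t,\quad\rho_j=p_j\wedge\FF\rho_{j+1}\qquad(1\le j<t).$$
The algebra $\calT_k$ is closed under one of $\PP$ and $\FF$, and $\calT_{k+1}$ is closed under the other. So one of the families $(\lambda_j)_j$ and $(\rho_j)_j$ lies in $\calT_k$, and both lie in $\calT_{k+1}$.

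In case (1), condition \eqref{eq: chain} defines the property $\lambda_c\wedge\rho_c\in\calT_{k+1}$. In case (2), it defines the language $E(\lambda_t)=E(\rho_1)$, and one of $\lambda_t$ and $\rho_1$ is in $\calT_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

Since $\LangFO^2_m$ is a Boolean algebra, Proposition~\ref{prop: lower} gives $\calR_m\cup\calL_m\subseteq\LangFO^2_m$. Propositions~\ref{prop: blocks}\,(2) and~\ref{prop: phases} give $\LangFO^2_m\subseteq\calR_{m+1}$. Reversing words preserves $\LangFO^2_m$ and exchanges $\calR_{m+1}$ and $\calL_{m+1}$, so $\LangFO^2_m\subseteq\calL_{m+1}$ as well. Finally, an inclusion between two classes of languages implies the same inclusion between the pseudovarieties generated by their syntactic monoids. \qed

\section{Consequences for decidability}\label{sec: consequences}

To turn Theorem~\ref{thm: main} into an algorithm, one needs the algebraic description of $\calR_m$ and $\calL_m$ given in \cite[Section~3.4]{KW}. For completeness we include a proof, which is a shortened form of the argument given there.

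\subsection{Mal'cev products}

Let $M$ be a finite monoid, and let $x^\omega$ denote the idempotent power of $x\in M$. Write $x<_{\mathcal J}y$ if $MxM\subsetneq MyM$. Let $x\sim_\KK y$ if, for every idempotent $e$, either $ex=ey$ or $ex,ey<_{\mathcal J}e$. This is a congruence, and if $\VV$ is a pseudovariety, then the monoids $M$ with $M/{\sim_\KK}\in\VV$ form a pseudovariety $\KK\malcev\VV$ containing $\VV$ \cite{RS}. The congruence $\sim_\DD$ and the pseudovariety $\DD\malcev\VV$ are dual. With $\mathbf J$ the pseudovariety of $\mathcal J$-trivial monoids, let
$$\RR'_1=\LL'_1=\mathbf J,\qquad\RR'_{m+1}=\KK\malcev\LL'_m,\qquad\LL'_{m+1}=\DD\malcev\RR'_m.$$
Membership in these pseudovarieties is decided by computing the successive quotients.

They are all contained in $\DA$, which is defined by the identity $(xy)^\omega x(xy)^\omega=(xy)^\omega$. Indeed $\mathbf J\subseteq\DA$, and if $M/{\sim_\KK}\in\DA$ and $e=(xy)^\omega$, then $exe\sim_\KK e$ and hence $exe=e$. The case of $\sim_\DD$ is dual.

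We use the following classical facts.
\begin{itemize}
\item[(F1)] The languages recognized by monoids in $\mathbf J$ are the Boolean combinations of languages $A^*a_1A^*\cdots a_kA^*$ \cite{Simon}.
\item[(F2)] If $L_0,\dots,L_k$ are recognized by monoids in $\VV$ and, for each $i$, the letter $a_i$ occurs in no word of $L_{i-1}$, then $L_0a_1L_1\cdots a_kL_k$ is recognized by a monoid in $\KK\malcev\VV$ \cite{Pin,PST}.
\item[(F3)] Let $\gamma\colon A^*\to M$ be a surjective morphism with $M\in\DA$, and let $s\in M$ and $w\in A^*$. If $s\gamma(w)M=sM$ and $a\in\Alph(w)$, then $s\gamma(wa)M=sM$ \cite[Lemma~4.2]{DGK}.
\end{itemize}

\begin{prop}\label{prop: malcev}
A language is in $\calR_m$ (resp.\ $\calL_m$) if and only if it is recognized by a monoid in $\RR'_m$ (resp.\ $\LL'_m$).
\end{prop}

\begin{proof}
For $m=1$ this is (F1). We assume the result for $m$ and, by duality, only consider $\calR_{m+1}$.

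Let $r\in\uR^\XX_{m+1}$. If $r$ starts in $\YY$, then $L_c(r)\in\calL_m$, so it is recognized by a monoid in $\LL'_m\subseteq\RR'_{m+1}$. Otherwise write $r=\XX_{a_1}\cdots\XX_{a_k}r'$, where $r'$ is empty or starts in $\YY$. With $A_i=A\setminus\{a_i\}$, and with $L_c(r')=A^*$ if $r'$ is empty, we have
$$L_c(r)=A_1^*a_1\cdots A_{k-1}^*a_{k-1}\,\bigl(A_k^*\cap L_c(r')\bigr)\,a_kA^*.$$
The languages between the marked letters are in $\calL_m$, so (F2) applies with $\VV=\LL'_m$. Taking Boolean combinations proves the direct implication.

Conversely, let $\gamma\colon A^*\to M$ be a surjective morphism with $M\in\RR'_{m+1}$. By induction there is $n\ge1$ such that $u\LEFT_{m,n}v$ implies $\gamma(u)\sim_\KK\gamma(v)$. It follows that, for $s\in M$,
\begin{equation}\label{eq: lift}
u\LEFT_{m,n}v\ \text{ and }\ s\gamma(u)M=sM\quad\Longrightarrow\quad s\gamma(u)=s\gamma(v).
\end{equation}
Indeed, choose $z$ with $s\gamma(u)z=s$ and let $e=(\gamma(u)z)^\omega$. Then $e\gamma(u)M=eM$, so $e\gamma(u)=e\gamma(v)$, and we conclude since $se=s$.

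We now show by induction on $|sM|$ that $u\RIGHT_{m+1,n+|sM|}v$ implies $s\gamma(u)=s\gamma(v)$. If $s\gamma(u)M=sM$, this follows from \eqref{eq: turn} and \eqref{eq: lift}. Otherwise write $u=u_-au_+$, where $u_-$ is the longest prefix such that $s\gamma(u_-)M=sM$. By (F3), $a\notin\Alph(u_-)$. Lemma~\ref{lem: cut} gives $v=v_-av_+$ with $u_\pm\RIGHT_{m+1,n+|sM|-1}v_\pm$. By \eqref{eq: turn} and \eqref{eq: lift}, $s\gamma(u_-a)$ and $s\gamma(v_-a)$ are the same element $t$. As $|tM|<|sM|$, the induction hypothesis gives $t\gamma(u_+)=t\gamma(v_+)$, as required.

For $s=1$, this shows that every language recognized by $\gamma$ is a union of $\RIGHT_{m+1,n+|M|}$-classes.
\end{proof}

\subsection{Estimating the alternation level}

We now recover \cite[Theorem~6.1]{KW}.

\begin{thm}
From a finite automaton for an $\FO^2$-definable language $L$, one can compute an integer $m\ge1$ such that the least $k\ge1$ with $L\in\LangFO^2_k$ is $m$ or $m+1$.
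\end{thm}

\begin{proof}
Let $m\ge1$ be least such that $L\in\calR_{m+1}\cap\calL_{m+1}$. By Theorem~\ref{thm: main}, this integer exists and $m\le k\le m+1$. By Proposition~\ref{prop: malcev}, it is found by testing the syntactic monoid of $L$ for membership in $\RR'_{j+1}\cap\LL'_{j+1}$, for $j=1,2,\dots$
\end{proof}

\subsection*{Conclusion}

The interleaving of the two hierarchies comes down to a count of directions: $m$ blocks of quantifiers can be evaluated with $m-1$ changes of direction, and each change uses up one level of the ranker hierarchy.

Two related results lie outside Theorem~\ref{thm: main} and are not reproved here. The argument of \cite{KW} shows that rankers of length $2n$ suffice for sentences of quantifier depth $n$, whereas the length we obtain depends on the size of the temporal translation. The reverse inclusion $\calR_{m+1}\cap\calL_{m+1}\subseteq\LangFO^2_m$ is the subject of \cite{KW2}. It would be interesting to have an equally direct proof of that inclusion.

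\end{document}
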